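\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\HFR}{\mathrm{Hom}(F,\mathbb R)}
\newcommand{\prn}{\mathbb R_{+}}
\newcommand{\nni}{\mathbb Z_{\geq 0}}
\newcommand{\ttt}{\,{}^t}
\newcommand{\zf}{\zeta_{\mathrm{fml}}}
\newcommand{\mfpi}{\mathfrak p_\iota}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}

\title{On the monomial relations for Yoshida's class invariants and their $p$-adic analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To a ray class $c$ and a real embedding $\iota$ of a totally real field, one attaches Yoshida's invariant $X(c,\iota)$, built from Barnes' multiple gamma functions, and its $p$-adic analogue $X_p(c,\iota)$.
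Kashio showed that, if $c_{\iota_0}$ is the complex conjugation at $\iota_0$, then $X(c,\iota)+X(cc_{\iota_0},\iota)$ for $\iota\neq\iota_0$ and $X_p(c,\iota)+X_p(cc_{\iota_0},\iota)$ are the real and the $p$-adic logarithms of one and the same rational power of a unit.
We give a short proof of this theorem.
It applies directly to arbitrary Shintani domains, and it needs no computation with subdivisions of cones.
\end{abstract}

\section{Introduction}

Throughout, $F$ is a totally real field of degree $n$, $\mathcal O_F$ is its ring of integers, and $F_+$ and $E$ are its groups of totally positive elements and of totally positive units.
We write $C_\mathfrak f$ for the narrow ray class group modulo an integral ideal $\mathfrak f$.
Embeddings of $\overline{\mathbb Q}$ into $\mathbb C$ and $\mathbb C_p$ are fixed, so that every $\iota\in\HFR$ determines a prime ideal $\mfpi:=\{z\in\mathcal O_F\mid |\iota(z)|_p<1\}$.

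Shintani \cite{Sh2} evaluated the derivative at $s=0$ of the partial zeta function of $c\in C_\mathfrak f$ by means of Barnes' multiple gamma functions.
Yoshida \cite{Yo} distributed the terms of this formula among the real places:
\begin{align*}
\zeta'(0,c)=\sum_{\iota\in\HFR}X(c,\iota).
\end{align*}
A $p$-adic counterpart $X_p(c,\iota)$, which exists when $\mfpi\mid\mathfrak f$, is due to Kashio and Yoshida \cite{KY}.

Fix $\iota_0\in\HFR$. Choose $\nu_{\iota_0}\in 1+\mathfrak f$ negative at $\iota_0$ and positive at the other embeddings, and let $c_{\iota_0}\in C_\mathfrak f$ be the class of $(\nu_{\iota_0})$.
Our subject is the existence of $u\in E$ and $m\in\mathbb N$, independent of $\iota$, such that
\begin{align}
\exp(X(c,\iota))\exp(X(cc_{\iota_0},\iota))&=\iota(u)^{\frac1m} && (\iota\neq\iota_0), \label{arch}\\
X_p(c,\iota)+X_p(cc_{\iota_0},\iota)&=\tfrac1m\log_p\iota(u) && (\mfpi\mid\mathfrak f). \label{padic}
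\end{align}
Yoshida \cite[Chap.\ III, \S5]{Yo} treated the real relation for $n=2$, and Kashio \cite{Ka2} proved (\ref{arch}) in general.
The full statement is Kashio's \cite[Theorem 4]{Ka3}.
He used it to express Stark units through the ratios $[\exp(X(c,\iota)):\exp_p(X_p(c,\iota))]$ and to settle \cite[Conjecture 5.10]{KY}.

We keep the basic plan of Yoshida and Kashio, which is to admit cones that cross the hyperplane $\iota_0=0$.
Kashio's proof, the only one known to us, carries out this plan in four steps. We replace each of them as follows.
\begin{itemize}
\item The geometric input \cite[Lemma 3.4]{Ka2} provides a suitable Shintani domain together with auxiliary unions of cones. Its proof takes up \cite[\S4]{Ka2}.
We instead obtain the required relation for arbitrary Shintani domains, by comparing two fundamental domains of a subgroup of $E$ of corank one (Proposition \ref{key}).
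\item Independence of the cone decomposition is checked in \cite[Lemma 3.6]{Ka2} and \cite[Proposition 4]{Ka3} on elementary subdivisions, through a list of identities among multiple zeta values.
We observe that all terms are determined by Dirichlet series in which no decomposition appears (Lemma \ref{measure}).
For this we write the correction term $V$ as a sum of residues.
\item The transformation rules \cite[Lemmas 1--4]{Ka3} concern both $c$ and $c\cup cc_{\iota_0}$, and they lead to a case distinction on the signs of units.
We use one periodic subset of $F$ for both classes, and one scaling formula (Lemma \ref{scale}).
\item A result of Yoshida on values at $s=0$ \cite[Chap.\ IV, Corollary 6.3]{Yo} is quoted in \cite{Ka2}.
We prove the part that is needed (Lemma \ref{rational}).
\end{itemize}
No result of \cite{Ka2,Ka3} is used.
We take for granted the standard properties of multiple zeta functions recalled in \S2, Dirichlet's unit theorem, the triangulation of rational polyhedral cones, and the existence of infinitely many primes of degree one in the principal ray class.

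\begin{rmk}
\begin{enumerate}
\item Yamamoto \cite{Ya} proved a related change-of-signature formula for products of multiple sine functions.
Cone functions modulo units are also studied, by homological methods, in \cite{CDG,Co,Hi}. We do not need these methods.
\item Two devices used below are borrowed. The cancellation in Proposition \ref{key} is a form of the Eilenberg swindle.
The auxiliary prime in Lemma \ref{rational} is the smoothing of Cassou-Nogu\`es \cite{CN}.
\end{enumerate}
\end{rmk}

The paper is arranged in the following way.
In \S2, we fix notation for multiple zeta functions and study the residue sum.
In \S3, we prove the geometric relation.
In \S4, we define $X(c,\iota)$ and $X_p(c,\iota)$ and express them by additive functions of cones.
In \S5, we deduce (\ref{arch}) and (\ref{padic}).

\section{Multiple zeta functions and a residue sum}

The symbol $*$ stands for $\infty$ or $p$. We put $\log_\infty t:=\log|t|$, and $\log_p$ is Iwasawa's logarithm.
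Let $z\mapsto\langle z\rangle$ be the projection of $\mathbb C_p^\times$ onto $\{z\mid |z-1|_p<1\}$ which kills $p^{\mathbb Q}$ and the roots of unity of order prime to $p$.

\begin{dfn}
Let $\bm a=(a_1,\dots,a_r)$ have non-zero entries and let $\bm x\in\mathbb Q_{>0}^r$. We abbreviate $a_{\bm m}:=(\bm x+\bm m)\ttt\bm a=\sum_i(x_i+m_i)a_i$.
\begin{enumerate}
\item If $\bm a\in\prn^r$, then $\zeta_\infty(s,\bm a,\bm x):=\sum_{\bm m\in\nni^r}a_{\bm m}^{-s}$.
\item If $\bm a\in\mathbb C_p^r$ and $|\bm x\ttt\bm a|_p>|a_i|_p$ for all $i$, then
\begin{align*}
\zeta_p(s,\bm a,\bm x):=\frac{(-1)^r}{(1-s)\dotsm(r-s)\,a_1\dotsm a_r}\int_{\mathbb Z_p^r}a_{\bm m}^r\langle a_{\bm m}\rangle^{-s}\,d\bm m,
\end{align*}
where in each variable $\int_{\mathbb Z_p}f(m)\,dm:=\lim_{l\to\infty}p^{-l}\sum_{0\leq m<p^l}f(m)$.
\item For $k\in\nni$, with $B_l$ the Bernoulli polynomials,
\begin{align*}
\zf(-k,\bm a,\bm x):=(-1)^rk!\sum_{l_1+\dots+l_r=k+r,\ l_i\geq0}\ \prod_{i=1}^r\frac{B_{l_i}(x_i)a_i^{l_i-1}}{l_i!}.
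\end{align*}
This is a rational function of $\bm a$, homogeneous of degree $k$.
\end{enumerate}
\end{dfn}

Barnes' contour integral continues $\zeta_\infty$ to a holomorphic function of $(s,\bm a)$ for $s\neq1,\dots,r$ and $\mathrm{Re}(a_i)>0$ (cf.\ \cite[Chap.\ I, \S1]{Yo}).
The function $\zeta_p$ is analytic at $s=0$ \cite[Lemma 5.3]{Ka1}.
The derivatives $\zeta_\infty'(0,\bm a,\bm x)$ and $\zeta_p'(0,\bm a,\bm x)$ are, by definition, the log multiple gamma functions $\log\Gamma(\bm x\ttt\bm a,\bm a)$ and $L\Gamma_p(\bm x\ttt\bm a,\bm a)$.
With $z=\bm x\ttt\bm a$ we have
\begin{align}\label{values}
\zeta_\infty(-k,\bm a,\bm x)=\zf(-k,\bm a,\bm x),\qquad
\zeta_p(-k,\bm a,\bm x)=(\langle z\rangle/z)^k\,\zf(-k,\bm a,\bm x).
\end{align}
The first formula is Barnes'. For the second, note that $\langle a_{\bm m}\rangle/a_{\bm m}=\langle z\rangle/z$, expand $a_{\bm m}^{k+r}$, and use $\int_{\mathbb Z_p}(x+m)^l\,dm=B_l(x)$.
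Replacing $\bm a$ by $\alpha\bm a$ multiplies $\zeta_\infty$ by $\alpha^{-s}$ (for $\alpha>0$) and $\zeta_p$ by $\langle\alpha\rangle^{-s}$. Hence
\begin{align}\label{homog}
\zeta_*'(0,\alpha\bm a,\bm x)=\zeta_*'(0,\bm a,\bm x)-\zf(0,\bm a,\bm x)\log_*\alpha.
\end{align}

\begin{dfn}\label{J}
Let the entries of $\bm a,\bm b$ be non-zero real algebraic numbers, and put $R(t):=\zf(0,\bm a+t\bm b,\bm x)$.
This rational function has poles at most at the points $-a_i/b_i$, and $R(0)=\zf(0,\bm a,\bm x)$, $R(\infty)=\zf(0,\bm b,\bm x)$. We define
\begin{align*}
J_*(\bm a,\bm b,\bm x):=-\sum_{\tau\neq0,\infty}\Res_{t=\tau}\Bigl(R(t)\log_*t\,\frac{dt}{t}\Bigr).
\end{align*}
Here $\log_*t$ is expanded at a pole $\tau$ as $\log_*\tau-\sum_{k\geq1}(1-t/\tau)^k/k$.
\end{dfn}

\begin{lmm}\label{res}
\begin{enumerate}
\item For non-zero real algebraic numbers $\alpha,\beta$,
\begin{align*}
J_*(\alpha\bm a,\beta\bm b,\bm x)=J_*(\bm a,\bm b,\bm x)+(R(\infty)-R(0))(\log_*\beta-\log_*\alpha).
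\end{align*}
\item If $\bm a,\bm b\in\prn^r$, then
\begin{align*}
J_\infty(\bm a,\bm b,\bm x)=2\Biggl[\frac{d}{ds}\sum_{\bm m\in\nni^r}\bigl((a_{\bm m}b_{\bm m})^{-s}-a_{\bm m}^{-s}-b_{\bm m}^{-s}\bigr)\Biggr]_{s=0}.
\end{align*}
\end{enumerate}
\end{lmm}

\begin{proof}
For the first assertion, $R(t)$ is replaced by $R(\beta t/\alpha)$.
After the substitution $t\mapsto\alpha t/\beta$, the change in $J_*$ is $\log_*(\beta/\alpha)\sum_{\tau\neq0,\infty}\Res_{t=\tau}R(t)\,dt/t$.
By the residue theorem the last sum is $R(\infty)-R(0)$.

The second assertion is a form of Shintani's computation in \cite{Sh2}. Put
\begin{align*}
g(s,w):=\zeta_\infty(2s,(1-w)\bm a+w\bm b,\bm x),\quad
g_1(s,w):=\frac{g(s,w)-(1-w)g(s,0)-wg(s,1)}{w(1-w)}.
\end{align*}
Both are holomorphic for $w$ near $[0,1]$ and $2s\neq1,\dots,r$.
Summing the beta integral $B(s,s)(ab)^{-s}=\int_0^1((1-w)a+wb)^{-2s}(w(1-w))^{s-1}dw$ over $(a,b)=(a_{\bm m},b_{\bm m})$ gives
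\begin{align*}
\sum_{\bm m}(a_{\bm m}b_{\bm m})^{-s}=\frac{g(s,0)+g(s,1)}{2}+\frac{1}{B(s,s)}\int_0^1g_1(s,w)(w(1-w))^s\,dw.
\end{align*}
The right side is meromorphic for $\mathrm{Re}(s)>-1$, and $1/B(s,s)=s/2+O(s^2)$.
So twice the derivative in question equals $\int_0^1g_1(0,w)\,dw$. With $t=w/(1-w)$ we have $g(0,w)=R(t)$, and this integral becomes
\begin{align*}
\int_0^\infty Q(t)\,dt,\qquad Q(t):=\frac{R(t)}{t}-\frac{R(0)+tR(\infty)}{t(1+t)}.
\end{align*}
All poles of $Q$ are negative, and $Q(t)=O(t^{-2})$ at infinity.
The keyhole contour therefore gives the value $-\sum_{\tau<0}\Res_{t=\tau}Q(t)\log(-t)\,dt$.
The second term of $Q$ contributes nothing, because $\log(-t)$ vanishes at $t=-1$. What remains is $J_\infty$.
\end{proof}

\section{Shintani domains in adjacent orthants}

We number the real embeddings as $\iota_0,\dots,\iota_{n-1}$ and use them as coordinates on $F\otimes\mathbb R$. Put
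\begin{align*}
\Omega:=\{z\in F\otimes\mathbb R\mid\iota_1(z),\dots,\iota_{n-1}(z)>0\}.
\end{align*}

\begin{dfn}
\begin{enumerate}
\item The \emph{cone} with basis $\bm v=(v_1,\dots,v_r)$, where $v_1,\dots,v_r\in F$ are linearly independent over $\mathbb Q$, is $C(\bm v):=\prn v_1+\dots+\prn v_r$.
Let $\mathcal K$ be the family of finite disjoint unions of cones with bases in $\Omega$.
\item A \emph{Shintani domain} is a finite disjoint union $D$ of cones with bases in $F_+$ such that $\prn^n=\coprod_{\epsilon\in E}\epsilon D$. One exists by \cite[Proposition 4]{Sh1}.
\item An \emph{invariant measure} is a map $\mu$ from $\mathcal K$ to an abelian group such that $\mu(A\sqcup B)=\mu(A)+\mu(B)$ and $\mu(\epsilon A)=\mu(A)$ for $\epsilon\in E$.
\end{enumerate}
\end{dfn}

The family $\mathcal K$ is closed under finite unions, intersections and differences: cut the given cones by all the rational hyperplanes which define them, and triangulate the pieces.

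In the rest of this section we assume $n\geq2$. For $z\in\Omega$ put
\begin{align*}
\lambda(z):=\Bigl(\log\frac{\iota_k(z)}{\iota_1(z)}\Bigr)_{2\leq k\leq n-1}\in\mathbb R^{n-2},\qquad
\rho(z):=\log\frac{|\iota_0(z)|}{\iota_1(z)}-L(\lambda(z))\in[-\infty,\infty),
\end{align*}
where $L$ is a linear form to be chosen. Both maps turn products into sums.
By Dirichlet's theorem, $(\rho,\lambda)$ maps $E$ isomorphically onto a full lattice in $\mathbb R^{n-1}$, whatever $L$ is.
Omitting a suitable member $\eta$ of a basis of $E$, we thus obtain
\begin{align*}
E=E'\times\eta^{\mathbb Z},\quad\text{where $\lambda$ maps $E'$ isomorphically onto a full lattice in $\mathbb R^{n-2}$}.
\end{align*}
We choose $L$ so that $\rho(E')=0$. Then $\rho(\eta)\neq0$, and after inverting $\eta$ if necessary, $\rho(\eta)<0$. We note two facts.
\begin{itemize}
\item[(a)] A subset of $\Omega$ lies in a member of $\mathcal K$ if and only if $\lambda$ is bounded and $\rho$ is bounded above on it.
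Indeed, both conditions say that its radial projection to $\iota_1=1$ is relatively compact in $\Omega$, since the $n$-dimensional cones in $\mathcal K$ form an open cover of $\Omega$.
\item[(b)] On a Shintani domain $\rho$ is also bounded below, since the bases are totally positive.
\end{itemize}

\begin{lmm}\label{paste}
Let $A,B\in\mathcal K$ be two Shintani domains, or two fundamental domains for $E'$ on the same subset of $\Omega$.
Then $\mu(A)=\mu(B)$ for every invariant measure $\mu$.
\end{lmm}

\begin{proof}
This is the usual cut and paste. Let $\epsilon$ run over $E$ in the first case and over $E'$ in the second.
Then $A=\coprod_\epsilon(A\cap\epsilon B)$ and $B=\coprod_\epsilon\epsilon^{-1}(A\cap\epsilon B)$.
By (a) and (b), only finitely many pieces are non-empty.
\end{proof}

\begin{prp}\label{key}
Let $D,D'$ be Shintani domains, and let $\nu\in F\cap\Omega$ satisfy $\iota_0(\nu)<0$. Then every invariant measure $\mu$ satisfies
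\begin{align*}
\mu(D)+\mu(\nu D')=0.
\end{align*}
\end{prp}

\begin{proof}
The $E$-translates of $\Delta:=D\sqcup\nu D'$ partition $\{z\in\Omega\mid\iota_0(z)\neq0\}$. Hence the $E'$-stable set
\begin{align*}
U:=\Omega\setminus\bigcup_{k\geq1}\eta^{-k}E'\Delta\qquad\text{satisfies}\qquad U=E'\Delta\sqcup\eta U.
\end{align*}
It is enough to find a fundamental domain $Y\in\mathcal K$ for $E'$ on $U$.
For then $\Delta\sqcup\eta Y$ is another one, and Lemma \ref{paste} gives
\begin{align*}
\mu(Y)=\mu(\Delta)+\mu(\eta Y)=\mu(\Delta)+\mu(Y).
\end{align*}

A point of $U$ lies either on $\iota_0=0$ or in some $\eta^kE'\Delta$ with $k\geq0$, so $\rho$ is bounded above on $U$.
As $\lambda(E')$ is a full lattice, (a) provides $B\in\mathcal K$ which meets every $E'$-orbit in $U$.
This $B$ meets only finitely many of the sets $\eta^{-k}\epsilon\Delta$ with $k\geq1$, $\epsilon\in E'$.
Indeed, $k$ is bounded because $\rho$ is bounded above on $B$ and below on $\Delta$, and then $\lambda(\epsilon)$ is bounded.
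Therefore $B\cap U\in\mathcal K$, and we may assume $B\subset U$.

Order $E'\cong\mathbb Z^{n-2}$ lexicographically and put
\begin{align*}
Y:=B\setminus\bigcup_{\epsilon\in E',\ \epsilon\succ1}\epsilon B.
\end{align*}
By (a), only finitely many $\epsilon B$ meet $B$, so $Y\in\mathcal K$.
For $z\in U$ the set $\{\epsilon\in E'\mid\epsilon z\in B\}$ is finite and non-empty, and $\epsilon z\in Y$ exactly when $\epsilon$ is its least element.
Thus $Y$ is a fundamental domain.
\end{proof}

\section{The invariants $X(c,\iota)$, $X_p(c,\iota)$ as measures}

\subsection{Definition and scaling}

\begin{dfn}\label{Phi}
For a basis $\bm v$ of a cone, $\bm x\in\mathbb Q_{>0}^r$ and $\iota\in\HFR$, we put
\begin{align*}
Z(\bm v,\bm x)&:=\zf(0,\bm v,\bm x)\in F,\\
V_*(\bm v,\bm x,\iota)&:=\frac1n\sum_{\iota'}J_*(\iota(\bm v),\iota'(\bm v),\bm x)-\frac{1}{2n^2}\sum_{\iota',\iota''}J_*(\iota'(\bm v),\iota''(\bm v),\bm x),\\
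\Phi_*(\bm v,\bm x,\iota)&:=\zeta_*'(0,\iota(\bm v),\bm x)+V_*(\bm v,\bm x,\iota),
\end{align*}
the last one whenever $\zeta_*(s,\iota(\bm v),\bm x)$ is defined.
Here $\iota',\iota''$ run independently over $\HFR$. The diagonal terms vanish, since $R(t)$ is then constant.
\end{dfn}

Let $h_+$ be the narrow class number. For each prime ideal $\mathfrak p$ fix a generator $\pi_\mathfrak p\in F_+$ of $\mathfrak p^{h_+}$, and extend $\mathfrak p\mapsto\pi_\mathfrak p$ multiplicatively to all fractional ideals.

\begin{dfn}\label{X}
Let $c\in C_\mathfrak f$. Choose an integral ideal $\mathfrak a$ such that $\mathfrak b:=\mathfrak a\mathfrak f$ lies in the narrow ideal class of $c$, and a Shintani domain $D=\coprod_jC(\bm v_j)$ with $\bm v_j\in(\mathcal O_F\cap F_+)^{r(j)}$. We put
\begin{align*}
X_*(c,\iota):=\sum_j\sum_{\bm x}\Bigl(\Phi_*(\bm v_j,\bm x,\iota)-\frac{\iota(Z(\bm v_j,\bm x))}{h_+}\log_*\iota(\pi_\mathfrak b)\Bigr),
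\end{align*}
where $\bm x\in(\mathbb Q\cap(0,1])^{r(j)}$ is subject to $\mathcal O_F\supset(\bm x\ttt\bm v_j)\mathfrak b\in c$.
For $*=p$ we require $\mfpi\mid\mathfrak f$. We write $X:=X_\infty$.
\end{dfn}

\begin{rmk}
These are the invariants $G+V+W$ and $G_p+V_p+W_p$ of \cite[\S4]{Ka3}. The $G$- and $W$-terms are visibly the same.
By Lemma \ref{res}, the sum of $J_\infty(\iota(\bm v_j),\iota'(\bm v_j),\bm x)$ over $j,\bm x$ is twice the quantity $v_{\iota,\iota'}$ of \cite[Definition 10]{Ka3}.
So $V_\infty$ gives Yoshida's $V$, whose double sum is taken over unordered pairs as in \cite[\S2]{Ka2}.
If the numbers $a_i/b_i$ are distinct, then the poles in Definition \ref{J} are simple, and the terms with $l_i=0$ give
\begin{align*}
J_*(\bm a,\bm b,\bm x)=-\sum_{i=1}^r\zf\Bigl(-1,\bigl(\tfrac{a_q}{a_i}-\tfrac{b_q}{b_i}\bigr)_{q\neq i},(x_q)_{q\neq i}\Bigr)\log_*\frac{a_i}{b_i}.
\end{align*}
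This turns our $V_p$ into the closed formula of \cite[Definitions 16, 21]{Ka3}.
If poles coincide, that formula has zero denominators, whereas the residues still make sense.
In all cases $V_*$ is an algebraic number plus a $\overline{\mathbb Q}$-linear form in values of $\log_*$ at algebraic numbers, with data independent of $*$.
By Baker's theorem, our $V_p$ therefore also agrees with the definition recalled in \cite[\S2.2]{Ka4}, where one writes $V$ as a linear form in logarithms of units and replaces $\log$ by $\log_p$.
\end{rmk}

We call $(*,\iota)$ \emph{admissible} if $*=\infty$ and $\iota\neq\iota_0$, or if $*=p$ and $\mfpi\mid\mathfrak f$.
The next formula is of the kind found by Yoshida \cite[Chap.\ III, \S3.6, 3.7]{Yo} and extended in \cite{Ka2,Ka3}.

\begin{lmm}\label{scale}
Let $(*,\iota)$ be admissible, let $\alpha\in F^\times\cap\Omega$, and put $Z:=Z(\bm v,\bm x)$.
Then $Z(\alpha\bm v,\bm x)=Z$ and, whenever $\Phi_*(\bm v,\bm x,\iota)$ is defined,
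\begin{align*}
\Phi_*(\alpha\bm v,\bm x,\iota)=\Phi_*(\bm v,\bm x,\iota)-\frac{\Tr Z}{n}\log_*\iota(\alpha)-\Bigl(\iota(Z)-\frac{\Tr Z}{n}\Bigr)\frac{\log_*N_{F/\mathbb Q}(\alpha)}{n}.
\end{align*}
\end{lmm}

\begin{proof}
The first claim is homogeneity.
Put $d_\iota:=\log_*\iota(\alpha)-\frac1n\log_*N_{F/\mathbb Q}(\alpha)$ and $e_\iota:=\iota(Z)-\frac1n\Tr Z$, so that $\sum d_\iota=\sum e_\iota=0$. Put also $\sigma:=\frac1n\sum d_\iota e_\iota$.
By Lemma \ref{res}, the first term of $V_*$ increases by
\begin{align*}
\frac1n\sum_{\iota'}(d_{\iota'}-d_\iota)(e_{\iota'}-e_\iota)=d_\iota e_\iota+\sigma.
\end{align*}
The subtracted term is half the mean of the first over $\iota$, so it increases by $\sigma$.
Thus $V_*$ increases by $d_\iota e_\iota$. Now add (\ref{homog}).
\end{proof}

\subsection{Additivity and rationality}

We treat all admissible pairs at once. Let $M$ be the product, indexed by these pairs, of copies of $\mathbb R$ (for $*=\infty$) and $\mathbb C_p$ (for $*=p$). It contains the vectors
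\begin{align*}
\bm X(c):=(X_*(c,\iota)),\qquad\Phi(\bm v,\bm x):=(\Phi_*(\bm v,\bm x,\iota)),\qquad\Log\alpha:=(\log_*\iota(\alpha))
\end{align*}
and the $\mathbb Q$-subspace $M_E:=\{\frac1m\Log u\mid u\in E,\ m\in\mathbb N\}$.

Let $c,\mathfrak a,\mathfrak b,D$ be as in Definition \ref{X}. Take any $z_0\in F_+$ with $\mathcal O_F\supset z_0\mathfrak b\in c$, and put
\begin{align*}
S:=Ez_0+\mathfrak a^{-1}\subset\mathfrak b^{-1}.
\end{align*}
This is an $E$-stable finite union of cosets of $\mathfrak a^{-1}=\mathfrak f\mathfrak b^{-1}$.
For $z\in F_+\cap\mathfrak b^{-1}$, the ideal $z\mathfrak b$ lies in $c$ if and only if $z/(\epsilon z_0)\equiv1\ {\bmod}^*\ \mathfrak f$ for some $\epsilon\in E$, that is, $z-\epsilon z_0\in\mathfrak f\mathfrak b^{-1}$. Hence
\begin{align}\label{S}
S\cap F_+=\{z\in F_+\mid\mathcal O_F\supset z\mathfrak b\in c\}.
\end{align}
If $\mfpi\mid\mathfrak f$, then $|\iota(z)|_p$ is constant on $S$ and exceeds $|\iota(v)|_p$ for all $v\in\mathfrak a^{-1}$, because $z_0\mathfrak b$ is prime to $\mathfrak f$.

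\begin{dfn}\label{ZA}
Write $A\in\mathcal K$ as $\coprod_jC(\bm v_j)$, with the bases scaled to lie in $\mathfrak a^{-1}$.
The finite set $\mathcal P$ of pairs $(\bm v_j,\bm x)$ with $\bm x\in(\mathbb Q\cap(0,1])^{r(j)}$ and $\bm x\ttt\bm v_j\in S$ is called a \emph{presentation} of $A$. We put
\begin{align*}
Z(A):=\sum_{(\bm v,\bm x)\in\mathcal P}Z(\bm v,\bm x)\in F,\qquad\Phi(A):=\sum_{(\bm v,\bm x)\in\mathcal P}\Phi(\bm v,\bm x)\in M.
\end{align*}
\end{dfn}

Since $S+\mathfrak a^{-1}=S$, every presentation satisfies
\begin{align}\label{dec}
S\cap A=\coprod_{(\bm v,\bm x)\in\mathcal P}\{(\bm x+\bm m)\ttt\bm v\mid\bm m\in\nni^r\}.
\end{align}

\begin{lmm}\label{measure}
$Z(A)$ and $\Phi(A)$ do not depend on the presentation. The maps $Z$ and $\Phi\bmod M_E$ are invariant measures.
\end{lmm}

\begin{proof}
For a variable linear form $y=\sum_\iota y_\iota\iota$ and $k\in\nni$, consider the rational function
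\begin{align*}
P_k(y):=\sum_{(\bm v,\bm x)\in\mathcal P}\zf(-k,y(\bm v),\bm x).
\end{align*}
All real $y$ near $\iota_1$ are positive on the bases. For these $y$, by (\ref{values}) and (\ref{dec}), $P_k(y)$ is the value at $s=-k$ of $\sum_{z\in S\cap A}y(z)^{-s}$.
A rational function is determined by its values on an open set, so $P_k$ does not depend on $\mathcal P$.
(If $n=1$, treat the two half-lines separately, with $\pm\iota_0$ in place of $\iota_1$.)
We now go through the terms.
\begin{itemize}
\item We have $\iota(Z(A))=P_0(\iota)$.
\item The sum of $J_*(\iota(\bm v),\iota'(\bm v),\bm x)$ over $\mathcal P$ is the residue sum formed with $R(t)=P_0(\iota+t\iota')$.
\item For $\iota\neq\iota_0$, the sum of $\zeta_\infty(s,\iota(\bm v),\bm x)$ is $\sum_{z\in S\cap A}\iota(z)^{-s}$.
\item For $\mfpi\mid\mathfrak f$, let $N:=|(\mathcal O_F/\mfpi)^\times|$.
Quotients of elements of $S$ are units at $\mfpi$, so $\omega:=(\langle\iota(z)\rangle/\iota(z))^N$ is constant on $S$.
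By (\ref{values}), the sum of $\zeta_p(s,\iota(\bm v),\bm x)$ takes the value $\omega^kP_{Nk}(\iota)$ at $s=-Nk$.
These points accumulate at $0$ in $\mathbb Z_p$, so the values determine the derivative at $0$.
\end{itemize}
This proves the independence, and additivity follows.
For $\epsilon\in E$, the pairs $(\epsilon\bm v,\bm x)$ form a presentation of $\epsilon A$.
Lemma \ref{scale} gives $Z(\epsilon A)=Z(A)$ and $\Phi(\epsilon A)-\Phi(A)=-\frac1n\Tr(Z(A))\Log\epsilon\in M_E$.
\end{proof}

\begin{lmm}\label{rational}
$Z(D)\in\mathbb Q$.
\end{lmm}

\begin{proof}
We may assume $n\geq2$. Fix $\iota\in\HFR$. For a Shintani domain $A$ with presentation $\mathcal P$ and $t>0$, (\ref{dec}) gives
\begin{align*}
\theta_A(t):=\sum_{z\in S\cap A}e^{-t\iota(z)}=\sum_{(\bm v,\bm x)\in\mathcal P}\prod_i\frac{e^{-tx_i\iota(v_i)}}{1-e^{-t\iota(v_i)}}.
\end{align*}
By the generating series of the Bernoulli polynomials, the constant term of $\theta_A$ at $t=0$ is $\iota(Z(A))$.

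Now let $\mathcal P$ be a presentation of $D$.
Choose $\varpi\in F_+\cap(1+\mathfrak f)$ of prime norm $q$ which divides none of the finitely many integral ideals $v_i\mathfrak b$.
Then $\mathfrak b^{-1}/\varpi\mathfrak b^{-1}$ has order $q$, and its non-trivial characters $\chi$ satisfy $\chi(v_i)\neq1$.
Moreover $S\cap\varpi\mathfrak b^{-1}=\varpi S$, because $\varpi z-z\in\mathfrak a^{-1}$ for $z\in\mathfrak b^{-1}$.
By orthogonality of characters and (\ref{dec}),
\begin{align*}
q\,\theta_{\varpi^{-1}D}(\iota(\varpi)t)-\theta_D(t)
=\sum_{\chi\neq1}\sum_{z\in S\cap D}\chi(z)e^{-t\iota(z)}
=\sum_{\chi\neq1}\sum_{(\bm v,\bm x)\in\mathcal P}\frac{\chi(\bm x\ttt\bm v)e^{-t\iota(\bm x\ttt\bm v)}}{\prod_i(1-\chi(v_i)e^{-t\iota(v_i)})}.
\end{align*}
The right side is regular at $t=0$, and its value there does not involve $\iota$.
The left side has constant term $(q-1)\iota(Z(D))$, since $Z(\varpi^{-1}D)=Z(D)$ by Lemmas \ref{paste} and \ref{measure}.
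So all conjugates of $Z(D)$ are equal.
\end{proof}

\section{The relation between $c$ and $cc_{\iota_0}$}

\begin{thm}[{\cite[Theorem 4]{Ka3}}]
Let $c\in C_\mathfrak f$ and $\iota_0\in\HFR$.
For any choices made in Definition \ref{X} for $c$ and for $cc_{\iota_0}$, there are $u\in E$ and $m\in\mathbb N$ such that
\begin{align*}
\exp(X(c,\iota))\exp(X(cc_{\iota_0},\iota))&=\iota(u)^{\frac1m} &&\text{for all }\iota\neq\iota_0,\\
X_p(c,\iota)+X_p(cc_{\iota_0},\iota)&=\tfrac1m\log_p\iota(u) &&\text{for all }\iota\text{ with }\mfpi\mid\mathfrak f.
\end{align*}
\end{thm}

\begin{proof}
Put $c':=cc_{\iota_0}$. We must show that $\bm X(c)+\bm X(c')\in M_E$.
We keep the notation of \S4.2 for $c$, and denote the corresponding data for $c'$ by $\mathfrak a',\mathfrak b',D',z_0',S'$.
Since $\nu_{\iota_0}z_0\mathfrak b$ is an integral ideal in $c'$, we may take $z_0'\in F_+$ with $z_0'\mathfrak b'=\nu_{\iota_0}z_0\mathfrak b$.
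Then $\nu:=\nu_{\iota_0}z_0/z_0'$ is negative exactly at $\iota_0$, and
\begin{align}\label{nu}
\mathfrak b'=\nu\mathfrak b,\qquad\nu\mathfrak a'^{-1}=\mathfrak a^{-1},\qquad\nu S'=E\nu_{\iota_0}z_0+\mathfrak a^{-1}=S.
\end{align}

We claim that
\begin{align}\label{vanish}
Z(D)+Z(\nu D')=0,\qquad\Phi(D)+\Phi(\nu D')\in M_E.
\end{align}
For $n\geq2$ this is Proposition \ref{key}, applied to the two measures of Lemma \ref{measure}.
For $n=1$ the theorem is empty unless $p\mid\mathfrak f$, which we therefore assume.
Then $0\notin S$, so $\mathfrak a^{-1}=\mathbb Zv$ and $S=(x+\mathbb Z)v$ with $v>0$, $0<x<1$.
The pairs $(v,x)$ and $(-v,1-x)$ form a presentation of $D\sqcup\nu D'$.
As $B_l(1-x)=(-1)^lB_l(x)$, all the functions $P_k$ in the proof of Lemma \ref{measure} vanish, and hence so do both sums in (\ref{vanish}).

By (\ref{S}), the pairs $(\bm v,\bm x)$ in Definition \ref{X} for $c$ form a presentation of $D$. Thus
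\begin{align*}
\bm X(c)=\Phi(D)-\frac{Z(D)}{h_+}\Log\pi_\mathfrak b.
\end{align*}
If $(\bm v,\bm x)$ runs over the pairs for $c'$, then the pairs $(\nu\bm v,\bm x)$ form a presentation of $\nu D'$, by (\ref{nu}).
The sum of their $Z$-values is $Z(\nu D')=-Z(D)$, which is rational by Lemma \ref{rational}.
So when we sum Lemma \ref{scale} with $\alpha=\nu$, its last term disappears, and we get
\begin{align*}
\bm X(c')=\Phi(\nu D')-Z(D)\Log\nu+\frac{Z(D)}{h_+}\Log\pi_{\nu\mathfrak b}.
\end{align*}
Adding the two formulas gives
\begin{align*}
\bm X(c)+\bm X(c')=\Phi(D)+\Phi(\nu D')+\frac{Z(D)}{h_+}\Log\frac{\pi_{(\nu)}}{\nu^{h_+}}.
\end{align*}
Here $Z(D)\in\mathbb Q$, and $\pi_{(\nu)}/\nu^{h_+}$ is a unit, so its square lies in $E$.
Together with (\ref{vanish}), this shows that the right side belongs to $M_E$.
\end{proof}

\end{document}
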